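\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Alg}{\mathscr{A}lg(\kk)}
\newcommand{\Cat}{\mathscr{C}at_*(\kk)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\id}{\mathrm{id}}
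\newcommand{\dg}{\mathrm{dg}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\val}[1]{\langle #1\rangle}

\title{\sc A short proof of Deligne conjecture for $n$-fold monoidal abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Shoikhet proved that the derived endomorphisms of the unit of an $n$-fold monoidal abelian category form a weak Leinster $(n,1)$-algebra, in characteristic $0$ and under compatibility and non-degeneracy assumptions. We give a short proof, valid over any field. We keep only the unit and the acyclic complexes. After this restriction the ordinary Drinfeld quotient is colax-monoidal, by a one-line formula, and needs no refinement. Passing to words of objects then removes the need for oplax functors and for the coherence theorem for $n$-fold monoidal categories. In characteristic $0$ we obtain a Leinster $(n+1)$-algebra in the unrelaxed sense.
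}\end{center}}

\section{\sc Introduction}

\subsection{\sc Deligne conjecture}
The Hochschild cochains of an algebra $A$ compute the derived endomorphisms of the unit in the monoidal category of $A$-bimodules. So they have two products, one from composition and one from $\otimes_A$. Deligne predicted an action of the chains on the little discs operad extending these products, and this is now a theorem, see e.g.\ [KS], [MS]. The question makes sense for the unit $e$ of other monoidal abelian categories $\sA$. If $\sA$ has $n$ compatible monoidal products, as in [BFSV], one expects $n+1$ compatible products on $\RHom_\sA(e,e)$.

Kock and To\"en [KT] proved a non-linear statement of this kind, using Segal monoids and Dwyer--Kan localization. Shoikhet [Sh1] found a linear version, using Leinster's homotopy monoids [Le] and dg quotients. We reprove his theorem in a slightly stronger form. The terms are explained in Section \ref{sleinster} and Definition \ref{dcompat}.

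\begin{theorem}\label{main}
Let $\kk$ be a field, and let $\sA$ be an essentially small $\kk$-linear abelian category with a weakly compatible, non-degenerate $n$-fold monoidal structure with unit $e$.
\begin{itemize}
\item[(i)] There are a weak Leinster $(n,1)$-algebra $X$ and a quasi-isomorphism of dg algebras
$$X_{1,\dots,1}\longrightarrow\RHom_\sA(e,e),$$
where the target has the Yoneda product. Moreover, $X$ is a strict functor.
\item[(ii)] If $\kk$ has characteristic $0$, or if $n=1$, then $X$ can be taken to be a Leinster $n$-monoid in dg algebras. It then defines a Leinster $(n+1)$-algebra.
\end{itemize}
\end{theorem}

Non-degeneracy is an empty condition for $n=1$. Part (i) in characteristic $0$ is the main result of [Sh1] (Theorems 1.2 and 7.3 there), and part (ii) contains its form for $n=1$ (Theorem 5.4 there).

\subsection{\sc The idea}
The general plan is that of [KT] and [Sh1]: form the tensor powers of a category of complexes, kill the acyclic objects, and take the endomorphisms of the unit. There are two obstacles.

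The first is to make the quotient colax-monoidal. Drinfeld [Dr] kills an object $x$ by freely adjoining a contraction $\eps_x$. A pair $(x,y)$ of killed objects then has two contractions, $\eps_x\otimes 1$ and $1\otimes\eps_y$. The rule ``contract the first acyclic entry'' is not natural, since a product of non-acyclic complexes may be acyclic. In [Sh1] all the contractions are kept and joined by higher homotopies. This leads to a refined quotient, defined on a Grothendieck construction of dg categories with tuples of subcategories; see also [Sh2], [GKL].

Our observation is that the endomorphisms of $e$ in Drinfeld's quotient involve only $e$ and the acyclic objects. {\it We discard all other objects.} Now a product is killed exactly when one of its factors is, and the naive rule becomes natural.

The second obstacle is that, for $n>1$, different products commute only up to the interchange maps. This is handled in [Sh1] by poly-monoidal oplax functors and the coherence theorem of [BFSV]. We replace objects by words, as in Mac Lane's strictification [ML, XI.3]. The products $\otimes_2,\dots,\otimes_n$ then act by relabelling letters, and it follows directly from the axioms that they commute strictly.

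The one substantial result we quote is Drinfeld's comparison of his quotient with Verdier's. It serves only to recognize $X_{1,\dots,1}$ as $\RHom_\sA(e,e)$.

\subsection{\sc Other approaches}
For $n=1$, Lowen and Van den Bergh [LV] construct a $B_\infty$-structure directly, when $\sA$ has enough projectives and these are flat on one side. Schweigert and Woike [SW] treat finite tensor categories. In $\infty$-categories, structures on the endomorphisms of a unit are obtained from monoidal localization and the additivity theorem, see [Lu] and also [Dw]. Getting a strict diagram of dg algebras that way requires a further rectification. The passage from Leinster algebras to algebras over a chain operad is a separate problem, studied for $n=1$ in [Sh2]. It is not part of Theorem \ref{main}, and we do not consider it.

\subsection{\sc Organization of the paper}
Section \ref{sleinster} recalls Leinster monoids. Section \ref{squot} proves the monoidal property of the Drinfeld quotient, and Section \ref{sone} deduces the case $n=1$. Section \ref{swords} introduces words, and Section \ref{sgeneral} completes the proof.

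\vspace{5pt}

{\it Notations:} The field $\kk$ is arbitrary until Section \ref{szero}. An undecorated $\otimes$ is taken over $\kk$. Its associativity and unit constraints are suppressed, and the Koszul sign rule applies. As in [BFSV, Def.\ 1.7], an $n$-fold monoidal category has strictly associative products $\otimes_1,\dots,\otimes_n$ (here $\kk$-bilinear), a common strict unit $e$, and natural interchange maps
$$\eta^{ij}\colon (x\otimes_j y)\otimes_i(z\otimes_j w)\to(x\otimes_i z)\otimes_j(y\otimes_i w),\qquad i<j.$$
The axioms we use are recalled in Section \ref{sproducts}. A non-strict monoidal category is first replaced by an equivalent strict one.

\section{\sc Leinster monoids}\label{sleinster}
Let $\Delta_+$ be the category of the ordered sets $\un m=\{1<\dots<m\}$, $m\ge0$, and monotone maps. It is monoidal under ordinal sum. It is isomorphic to the category $\Delta_f^{\mathrm{opp}}$ of [Sh1], with $\un m$ the set of gaps in the interval $[m]$. A monoid $R$ in any monoidal category defines a monoidal functor $\un m\mapsto R^{\otimes m}$, where a map acts by multiplying along its fibres.

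Let $\sM$ be a symmetric monoidal category with a class of weak equivalences, whose unit $\mathbf 1$ is an initial object. The main example is the category $\Alg$ of dg algebras, with quasi-isomorphisms.

\begin{defn}\label{dleinster}
A {\it Leinster $n$-diagram} in $\sM$ is a functor $X\colon\Delta_+^n\to\sM$, with $X_{m_1,\dots,m_n}=\mathbf 1$ whenever some $m_i=0$, together with weak equivalences
$$\theta_i\colon X_{\dots,a+b,\dots}\to X_{\dots,a,\dots}\otimes X_{\dots,b,\dots}\qquad(1\le i\le n)$$
splitting the $i$-th index, such that:
\begin{itemize}
\item[(L1)] $\theta_i$ is natural in $a$, in $b$, and in the other $n-1$ indices;
\item[(L2)] $\theta_i$ is coassociative, and is the identity if $a=0$ or $b=0$.
\end{itemize}
It is a {\it Leinster $n$-monoid} if in addition
\begin{itemize}
\item[(L3)] for $i\ne j$, the maps $(\theta_j\otimes\theta_j)\theta_i$ and $(\theta_i\otimes\theta_i)\theta_j$ agree after the exchange of the two middle factors.
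\end{itemize}
\end{defn}

A {\it weak Leinster $(n,1)$-algebra} [Sh1, Def.\ 3.1] is like a Leinster $n$-diagram in $\Alg$, except that functoriality is required only up to correcting elements $g(\alpha,\beta)$, $g(\un m)$. Every Leinster $n$-diagram in $\Alg$ is one, with all these elements equal to $1$. Indeed, conditions (i)--(iv) of that definition then follow from functoriality, (vi) is (L1), and (v), (vii), (viii) are (L2) and the normalization at $m_i=0$.

Condition (L3) makes $X$ an $n$ times iterated Leinster monoid. For such an $X$ in $\Alg$, the functor $(m,p)\mapsto X_m^{\otimes p}$ on $\Delta_+^n\times\Delta_+$ is an $n+1$ times iterated Leinster monoid in complexes, that is, a {\it Leinster $(n+1)$-algebra} [Sh1, Def.\ 2.5]. Its last product is the product of the algebras $X_m$.

The following formal fact is standard, cf.\ [Le].

\begin{lemma}\label{transport}
Let $Q\colon\sM\to\sN$ be a functor between two such categories, with $Q\mathbf 1=\mathbf 1$. Let $\delta\colon Q(C\otimes D)\to QC\otimes QD$ be natural, coassociative, and the identity when $C$ or $D$ is $\mathbf 1$. Suppose that $\delta\circ Q\Phi$ is a weak equivalence for every weak equivalence $\Phi\colon B\to C\otimes D$. Then $Q$ preserves Leinster $n$-diagrams. If $\delta$ commutes with the symmetry, then $Q$ preserves Leinster $n$-monoids.
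\end{lemma}
\begin{proof}
Equip $QX$ with the maps $\delta\circ Q\theta_i$. By naturality, an iterate of these maps is $Q$ of the corresponding iterate of the $\theta$'s, followed by an iterate of $\delta$. The latter does not depend on the bracketing, and commutes with permutations if $\delta$ is symmetric. So each axiom for $X$ gives the same axiom for $QX$.
\end{proof}

\section{\sc The Drinfeld quotient of a based dg category}\label{squot}

\subsection{\sc Drinfeld dg quotient}
Let $\sC$ be a small dg category and $\sC_0$ a full dg subcategory. The dg category $\sC/\sC_0$ is obtained by freely adjoining, for each $x\in\sC_0$, an endomorphism $\eps_x$ of degree $-1$ with $d\eps_x=\id_x$ [Dr, 3.1]. As a graded space,
\begin{equation}\label{strings}
(\sC/\sC_0)(y,z)=\bigoplus_{r\ge0}\ \bigoplus_{x_1,\dots,x_r\in\sC_0}
\sC(x_1,z)\,\eps_{x_1}\,\sC(x_2,x_1)\,\eps_{x_2}\cdots\eps_{x_r}\,\sC(y,x_r).
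\end{equation}
Here juxtaposition means tensor product, and the term $r=0$ is $\sC(y,z)$. To extend a dg functor from $\sC$ to $\sC/\sC_0$ is to choose a contraction of the image of each $x\in\sC_0$.

\begin{theorem}[Drinfeld {[Dr, Th.\ 3.4]}]\label{drinfeld}
If $\sC$ and $\sC_0$ are pretriangulated, the natural map
$$\Hom_{H^0\sC/H^0\sC_0}(y,z[p])\to H^p\big((\sC/\sC_0)(y,z)\big)$$
from the morphisms of the Verdier quotient is bijective for all $y,z,p$.
\end{theorem}

\subsection{\sc The monoidal property}
\begin{defn}
A {\it based dg category} is a small dg category with a marked object $*$. A dg functor $F$ is {\it based} if
$$Fx=*\quad\Longleftrightarrow\quad x=*.$$
It is a {\it weak equivalence} if, moreover, it is surjective on objects and bijective on each Hom complex. Based dg categories and based functors form a symmetric monoidal category $\Cat$, where $\sC\otimes\sD$ is based at $(*,*)$. Its unit $\kk$ is initial.
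\end{defn}

For a based $\sC$, let $\ov\sC$ be its Drinfeld quotient by all objects other than $*$, and put
$$Q\sC=\ov\sC(*,*).$$
A based functor acts by $\eps_x\mapsto\eps_{Fx}$. This defines a functor $Q\colon\Cat\to\Alg$ with $Q\kk=\kk$.

Extend the identity of $\sC\otimes\sD$ to a dg functor $\delta\colon\ov{\sC\otimes\sD}\to\ov\sC\otimes\ov\sD$ by
\begin{equation}\label{delta}
\delta(\eps_{(x,y)})=
\begin{cases}\eps_x\otimes\id_y&\text{if }x\ne*,\\ \id_*\otimes\eps_y&\text{if }x=*.\end{cases}
\end{equation}
This imitates the classical formula $h\otimes1+p\otimes h$ for a tensor product of homotopies. It is natural, because based functors preserve both cases. It is coassociative, because both iterates contract the first entry of $(x,y,z)$ different from $*$. It is the identity if $\sC$ or $\sD$ is $\kk$. The induced maps $\delta\colon Q(\sC\otimes\sD)\to Q\sC\otimes Q\sD$ have the same properties.

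The remaining hypothesis of Lemma \ref{transport} is a K\"unneth formula. It is close to [Dr, Prop.\ 1.6.3], and the direct proof below uses the idea of [Dr, Prop.\ 1.4].

\begin{klemma}\label{key}
Let $\Phi\colon\sB\to\sC\otimes\sD$ be a weak equivalence in $\Cat$, and let $\Psi\colon\ov\sB\to\ov\sC\otimes\ov\sD$ be any dg functor extending $\Phi$. Then $\Psi\colon Q\sB\to Q\sC\otimes Q\sD$ is a quasi-isomorphism.
\end{klemma}
\begin{proof}
A $\sB$-module will mean a dg functor from $\sB$ to complexes. For a module $M$, put
$$L(M)=M(*)\ \oplus\ \bigoplus_{r\ge1}\ \bigoplus_{x_1,\dots,x_r\ne*}
\sB(x_1,*)\,\eps_{x_1}\,\sB(x_2,x_1)\,\eps_{x_2}\cdots\eps_{x_r}\,M(x_r).$$
The differential is given by the Leibniz rule, where differentiating an $\eps$ deletes it and composes its two neighbours. The functor $L$ is exact, and commutes with direct sums, increasing unions, and tensoring with complexes. It has two further properties.
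\begin{itemize}
\item[(a)] By \eqref{strings}, $L(\sB(z,-))=\ov\sB(z,*)$. This is $Q\sB$ for $z=*$. For $z\ne*$ it is acyclic, since $\id_z=d\eps_z$.
\item[(b)] If $M(x)$ is acyclic for all $x\ne*$, then $M(*)\hookrightarrow L(M)$ is a quasi-isomorphism. Indeed, filter by $r$. For $r\ge1$ the graded piece is a sum of tensor products of complexes with an acyclic factor $M(x_r)$.
\end{itemize}

Now take $M(x)=(\ov\sC\otimes\ov\sD)(*,\Phi x)$, so that $M(*)=Q\sC\otimes Q\sD$. Through $\Psi$ this is a $\ov\sB$-module. Hence $M(x)$ is acyclic for $x\ne*$, and the action of $\ov\sB$ gives a chain map $L(M)\to M(*)$ left inverse to the inclusion. By (b), it is a quasi-isomorphism.

Let $M_p\subset M$ be the $\sB$-submodule spanned by pairs of strings \eqref{strings} with at most $p$ symbols $\eps$ in total. Then $M_0=\sB(*,-)$, as $\Phi$ is fully faithful. For $p\ge1$, separate the leftmost factor of each of the two strings. This writes $M_p/M_{p-1}$ as a direct sum of modules
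$$(\sC\otimes\sD)\big((x,y),\Phi(-)\big)\otimes V,$$
where $V$ is a complex and $(x,y)\ne(*,*)$. We have $(x,y)=\Phi z$ for some $z\ne*$, so this module is $\sB(z,-)\otimes V$. By (a), $L(M_p/M_{p-1})$ is acyclic. Therefore $L(M_0)\to L(M)$ is a quasi-isomorphism. The map in the statement is the composite
$$Q\sB=L(M_0)\to L(M)\to M(*)$$
of these two quasi-isomorphisms.
\end{proof}

Thus $Q$ preserves Leinster $n$-diagrams. Taking $\sD=\kk$, we also see that $Q$ sends weak equivalences to quasi-isomorphisms.

\section{\sc Deligne conjecture for monoidal abelian categories}\label{sone}
In Sections \ref{shyp} and \ref{sunit} the number $n$ is arbitrary. We may assume that $\sA$ is small: choose a representative of each isomorphism class, add $e$, and close this set under the products.

\subsection{\sc The assumptions}\label{shyp}
Let $\sA^\dg$ be the dg category of bounded above complexes in $\sA$, and $\sJ$ its full subcategory of acyclic complexes. As in [Sh1], $\RHom_\sA(e,e)$ with its Yoneda product is the dg algebra $(\sA^\dg/\sJ)(e,e)$. For a full additive subcategory $\sA_0\subset\sA$, define $\sA_0^\dg$ in the same way, and put $\sJ_0=\sJ\cap\sA_0^\dg$.

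\begin{defn}[{[Sh1, Defs.\ 7.1, 7.2]}]\label{dcompat}
Let $\sA_0$ consist of the objects $x$ for which all the functors $x\otimes_i-$ and $-\otimes_ix$ preserve $\sJ$. The $n$-fold monoidal structure is {\it weakly compatible} if $\sA_0^\dg\hookrightarrow\sA^\dg$ is a quasi-equivalence. It is {\it non-degenerate} if the maps $\eta^{ij}$ on objects of $\sA_0^\dg$ are homotopy equivalences.
\end{defn}

\begin{lemma}\label{hyp}
Under these assumptions:
\begin{itemize}
\item[(H1)] $\sA_0$ contains $e$ and is closed under all the products, and the maps $\eta^{ij}$ are invertible on $\sA_0$;
\item[(H2)] if $x,y\in\sA_0^\dg$ and one of them is acyclic, then every $x\otimes_iy$ is acyclic;
\item[(H3)] the functor $H^0\sA_0^\dg/H^0\sJ_0\to H^0\sA^\dg/H^0\sJ$ is fully faithful.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly $e\in\sA_0$. A homotopy equivalence of complexes concentrated in degree $0$ is an isomorphism, so $\eta^{ij}$ is invertible on $\sA_0$. Evaluating it at $(x,e,e,y)$ gives $x\otimes_iy\cong x\otimes_jy$ for $x,y\in\sA_0$. Hence, for all $i,j$ and all $J\in\sJ$, the complex $(x\otimes_iy)\otimes_jJ\cong x\otimes_j(y\otimes_jJ)$ is acyclic. The same holds with $J$ on the left. This proves (H1).

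In (H2) we take the total complex of a double complex with exact rows or exact columns, bounded above in both directions. Such a complex is acyclic. Finally, $H^0\sA_0^\dg\to H^0\sA^\dg$ is an equivalence under which the acyclic objects correspond, which gives (H3).
\end{proof}

\begin{remark}
From now on we use only that {\it some} full additive subcategory $\sA_0$ satisfies (H1)--(H3). So the proof also covers the more general form of weak compatibility in the introduction of [Sh2], where the quasi-equivalence is required only after passing to dg quotients. That form applies to bimodules over an algebra, with $\sA_0$ the bimodules flat on each side.
\end{remark}

\subsection{\sc The unit and the acyclic complexes}\label{sunit}
To keep the products strictly associative, we do not totalize them. Let $\sG$ be the dg category whose objects are the $r$-fold complexes $(x^a)_{a\in\mathbb Z^r}$ in $\sA_0$, for all $r\ge0$, bounded above in each direction. Its Hom complexes are those of the total complexes, written as matrices of morphisms of $\sA_0$. The product of an $r$-fold and an $s$-fold complex is the $(r+s)$-fold complex $(x^a\otimes_iy^b)_{a,b}$. The maps $\eta^{ij}$ act termwise, with the Koszul sign of the exchange of the middle factors.

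The axioms hold termwise, because both sides of an axiom carry the Koszul sign of the same permutation. So $\sG$ is a strict $n$-fold monoidal dg category, in which the $\eta^{ij}$ are closed isomorphisms of degree $0$. Its unit is the $0$-fold complex $e$.

Let $\sG_\ac\subset\sG$ consist of the objects with $r\ge1$ whose total complex is acyclic. Define the full dg subcategory $\sF\subset\sG$ by
$$\mathrm{Ob}\,\sF=\{e\}\sqcup\mathrm{Ob}\,\sG_\ac,\qquad *=e.$$
By (H2) it is closed under all the products, and $x\otimes_iy=e$ only if $x=y=e$. Thus {\it each $\otimes_i$ makes $\sF$ a monoid in $\Cat$}.

\begin{lemma}\label{rhom}
Totalization induces a quasi-isomorphism of dg algebras $Q\sF\to\RHom_\sA(e,e)$.
\end{lemma}
\begin{proof}
By \eqref{strings}, $Q\sF=(\sG/\sG_\ac)(e,e)$. Totalization induces a dg functor $\sG/\sG_\ac\to\sA^\dg/\sJ$. It also gives equivalences of dg categories $\sG\to\sA_0^\dg$ and $\sG_\ac\to\sJ_0$. So, by Theorem \ref{drinfeld}, our map on $H^p$ is the map induced on $\Hom(e,e[p])$ by the functor in (H3). It is therefore bijective.
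\end{proof}

\subsection{\sc Proof of Theorem \ref{main} for $n=1$}
The monoid $\sF$ gives a Leinster monoid $\un m\mapsto\sF^{\otimes m}$ in $\Cat$, with $\theta=\id$. By Lemma \ref{transport} and Key-lemma \ref{key},
$$X_m=Q(\sF^{\otimes m})$$
is a Leinster monoid in $\Alg$. Lemma \ref{rhom} identifies $X_1$.\qed

\section{\sc The strict functor defined by an $n$-fold monoidal category}\label{swords}
Enlarging the sets of objects to make a diagram of categories commute strictly is a classical device, see [Se], [St]. We need a form of it that respects tensor products, and Mac Lane's words provide one.

\subsection{\sc Words}
In this section ``monoidal'' refers to the product $x\cdot y=x\otimes_1y$. A {\it monoidal functor} is a dg functor $T$ preserving the unit, with closed natural isomorphisms $\lambda_{x,y}\colon Tx\cdot Ty\to T(x\cdot y)$ of degree $0$. These must be associative, and equal to the identity when $x$ or $y$ is the unit. Monoidal dg categories and these functors form a symmetric monoidal category under $\otimes$.

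For a finite set $S$, let $\sF^S=\bigotimes_{s\in S}\sF$, with the entrywise product. A {\it letter} is an object of $\sF^S$ with exactly one entry different from $e$. A {\it word} $w=a_1\dots a_r$ is a finite sequence of letters. Its {\it value} $\val w\in\sF^S$ is the product of these letters. Let $\sW_S$ be the dg category whose objects are the words, with
$$\sW_S(v,w)=\sF^S(\val v,\val w).$$
We base it at the empty word. Concatenation of words and the product of morphisms in $\sF^S$ make it a monoid in $\Cat$. We have $\sW_\emptyset=\kk$. For a one-point set, $\val{-}\colon\sW_{\mathrm{pt}}\to\sF$ is a weak equivalence.

A word $w$ over $S\sqcup S'$ has two subwords $w|_S$ and $w|_{S'}$, and $\val w=(\val{w|_S},\val{w|_{S'}})$. So there is a dg functor
$$\sigma\colon\sW_{S\sqcup S'}\to\sW_S\otimes\sW_{S'},\qquad w\mapsto(w|_S,w|_{S'}),$$
which is the identity on Hom complexes. It is a map of monoids and a weak equivalence.

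Let $T\colon\sF^S\to\sF^R$ be a monoidal functor that takes letters to letters. For $w=a_1\dots a_r$, let $\wh Tw$ be the word $Ta_1\dots Ta_r$. Iterating $\lambda$ gives an isomorphism $\lambda_w\colon\val{\wh Tw}\to T\val w$, which is the identity for $r\le1$. Define a based dg functor $\wh T\colon\sW_S\to\sW_R$ by
\begin{equation}\label{hat}
\wh Tf=\lambda_w^{-1}\circ Tf\circ\lambda_v,\qquad f\in\sW_S(v,w).
\end{equation}

\begin{lemma}\label{lift}
Let $T,T'$ be monoidal functors that take letters to letters.
\begin{itemize}
\item[(a)] $\wh T$ is a map of monoids.
\item[(b)] $\wh{\id}=\id$, and $\wh{T'T}=\wh{T'}\,\wh T$ if the composite is defined.
\item[(c)] $\sigma\circ\wh{T\otimes T'}=(\wh T\otimes\wh{T'})\circ\sigma$.
\item[(d)] If there is a monoidal natural isomorphism $\tau\colon T\to T'$ equal to the identity on letters, then $\wh T=\wh{T'}$.
\end{itemize}
\end{lemma}
\begin{proof}
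On objects all four statements are clear. On morphisms each follows by substituting an identity for $\lambda_w$ into \eqref{hat}.

(a) Associativity gives $\lambda_{vw}=\lambda_{\val v,\val w}\circ(\lambda_v\cdot\lambda_w)$. By naturality, conjugation by the binary maps $\lambda$ turns $T(f\cdot g)$ into $Tf\cdot Tg$. Hence $\wh T(f\cdot g)=\wh Tf\cdot\wh Tg$.

(b) The iterated constraint of $T'T$ at $w$ is $T'(\lambda_w)\circ\lambda'_{\wh Tw}$.

(c) Inserting units does not change an iterated constraint. So the iterated constraint of $T\otimes T'$ at $w$ is $\lambda_{w|_S}\otimes\lambda'_{w|_{S'}}$.

(d) As $\tau$ is monoidal, $\tau_{\val w}\circ\lambda_w=\lambda'_w\circ(\tau_{a_1}\cdots\tau_{a_r})=\lambda'_w$. By naturality,
$\wh{T'}f=\lambda_w^{-1}\circ\tau_{\val w}^{-1}\circ T'f\circ\tau_{\val v}\circ\lambda_v=\wh Tf$.
\end{proof}

\subsection{\sc The remaining products}\label{sproducts}
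We use the axioms of [BFSV, Def.\ 1.7] in the following form.
\begin{itemize}
\item[(A1)] For $i\ge2$, the pair $(\otimes_i,\eta^{1i})$ is a monoidal functor $\sF\otimes\sF\to\sF$. It makes $\sF$ a monoid in the category of monoidal dg categories and monoidal functors. These are the unit and associativity conditions on $\eta^{1i}$.
\item[(A2)] For $2\le i<j$, the map $\eta^{ij}$ is a monoidal transformation between functors $\sF^{\otimes4}\to\sF$. This is the hexagon axiom
$$\eta^{ij}\circ(\eta^{1j}\otimes_i\eta^{1j})\circ\eta^{1i}
=(\eta^{1i}\otimes_j\eta^{1i})\circ\eta^{1j}\circ(\eta^{ij}\otimes_1\eta^{ij}).$$
By the unit conditions, $\eta^{ij}$ is the identity if at least three of its arguments are $e$.
\end{itemize}

\begin{prop}\label{strict}
The based dg categories
$$\sC_{m_1,\dots,m_n}=(\sW_S)^{\otimes m_1},\qquad S=\un m_2\times\dots\times\un m_n,$$
form a Leinster $n$-monoid in $\Cat$. All its structure functors preserve the total number of letters of an object.
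\end{prop}
\begin{proof}
{\it Functoriality.} Let $i\ge2$, and let $\alpha\colon\un m_i\to\un\ell_i$ be monotone. The monoid in (A1) gives a monoidal functor $\sF^{\otimes m_i}\to\sF^{\otimes\ell_i}$. Apply it along each line of the box $S$ parallel to the $i$-th axis, and call the result $T_\alpha$. It takes letters to letters and depends functorially on $\alpha$. By Lemma \ref{lift}(a),(b), the $\wh T_\alpha$ are maps of monoids, functorial in $\alpha$.

We claim that $\wh T_\alpha\wh T_\beta=\wh T_\beta\wh T_\alpha$ when $\alpha,\beta$ act in directions $2\le i<j$. It suffices to check this on generators of $\Delta_+$, which insert one element or merge two neighbours.

If one of the two maps is an insertion, its functor inserts a layer of units. The other functor acts layer by layer and preserves units. So $T_\alpha T_\beta=T_\beta T_\alpha$ as monoidal functors.

If both maps are mergers, each composite is a tensor product of monoidal functors, one for each cell of the target box. At cells with one or two preimages these functors coincide. At cells with four preimages they are the source and the target of $\eta^{ij}$. By (A2) we get a monoidal isomorphism $T_\alpha T_\beta\to T_\beta T_\alpha$ which is the identity on letters. In both cases Lemma \ref{lift}(b),(d) proves the claim.

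Thus $(m_2,\dots,m_n)\mapsto\sW_S$ is a functor from $\Delta_+^{n-1}$ to monoids in $\Cat$. Taking the tensor powers of these monoids gives the functor $\sC$ on $\Delta_+^n$. It equals $\kk$ if some $m_i=0$.

\smallskip

{\it The maps $\theta_i$.} Let $\theta_1$ be the identity. For $i\ge2$, a decomposition $m_i=a+b$ cuts $S$ into two boxes $S'$ and $S''$. Let $\theta_i$ be $\sigma^{\otimes m_1}$, followed by regrouping the factors. All these maps are weak equivalences, and $\theta_1$ is clearly natural.

For $i\ge2$, the map $\theta_i$ is natural in $m_1$ because $\sigma$ is a map of monoids. A morphism in any other variable acts on $\sF^{S'}\otimes\sF^{S''}$ as the tensor product of its actions on the two factors. So naturality in these variables is Lemma \ref{lift}(c). This proves (L1).

Any iterate of the $\theta$'s cuts $\un m_1\times S$ into smaller boxes. On objects, it sends each letter to the box containing its position, keeping the order of letters. A Hom complex is a tensor product indexed by $\un m_1\times S$, and the iterate only regroups its factors. Neither description depends on the order of the cuts, and cutting off an empty box does nothing. This proves (L2) and (L3). Finally, none of the functors above creates or removes a letter.
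\end{proof}

\section{\sc Deligne conjecture for $n$-fold monoidal abelian categories}\label{sgeneral}

\subsection{\sc Proof of Theorem \ref{main}(i)}
Put
$$X_{m_1,\dots,m_n}=Q(\sC_{m_1,\dots,m_n}).$$
By Proposition \ref{strict}, Lemma \ref{transport} and Key-lemma \ref{key}, this is a Leinster $n$-diagram in $\Alg$, hence a weak Leinster $(n,1)$-algebra. The maps of dg algebras
$$X_{1,\dots,1}=Q\sW_{\mathrm{pt}}\longrightarrow Q\sF\longrightarrow\RHom_\sA(e,e)$$
are quasi-isomorphisms by Key-lemma \ref{key} and Lemma \ref{rhom}.\qed

\subsection{\sc Proof of Theorem \ref{main}(ii)}\label{szero}
For $n=1$ condition (L3) is empty. So let $\kk$ have characteristic $0$. We keep the functor $X$ and replace \eqref{delta} by a symmetric formula.

Consider based dg categories in which every object $x$ has a weight $|x|\in\mathbb Z_{\ge0}$, equal to zero only for $x=*$. Weights add under tensor products, and functors must preserve them. With the number of letters as the weight, Proposition \ref{strict} gives a Leinster $n$-monoid in this category.

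Put $h_x=|x|\,\eps_x$ for $x\ne*$, and $h_*=0$. Then $dh_x=|x|\,\id_x$ for all $x$, as for the Euler homotopy in the Poincar\'e lemma. In characteristic $0$ we may use the $h_x$, $x\ne*$, as the free generators of the quotient. Define
$$\delta(h_{(x,y)})=h_x\otimes\id_y+\id_x\otimes h_y.$$
This commutes with $d$ because weights add. The formula is natural, coassociative and symmetric, and it is the identity if one of the two categories is $\kk$. Key-lemma \ref{key} applies, since it allows any extension $\Psi$. By Lemma \ref{transport}, $X$ is a Leinster $n$-monoid in $\Alg$.\qed

\begin{remark}
In both parts, the $i$-th product of $X$ is induced by $\otimes_i$. For a small $\sA$ with a given $\sA_0$, the construction of $X$ involves no choices. It is natural for exact $\kk$-linear functors that preserve $\sA_0$ and strictly preserve the $n$-fold monoidal structure: they act termwise on complexes and letterwise on words.
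\end{remark}

{\small
\begin{thebibliography}{BFSV}

\bibitem[BFSV]{BFSV} C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl, R.~Vogt, Iterated monoidal categories, {\it Adv. Math.} 176 (2003), 277--349.

\bibitem[Dr]{Dr} V.~Drinfeld, DG quotients of DG categories, {\it J. Algebra} 272 (2004), 643--691.

\bibitem[Dw]{Dw} B.~Drew, Verdier quotients of stable quasi-categories are localizations, arXiv:1511.08287.

\bibitem[GKL]{GKL} \'A.~Gyenge, C.~Koppensteiner, T.~Logvinenko, The Heisenberg category of a category, arXiv:2105.13334.

\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, Deformations of algebras over operads and the Deligne conjecture, {\it Conf\'erence Mosh\'e Flato 1999}, Vol.~I, Kluwer, 2000, 255--307.

\bibitem[KT]{KT} J.~Kock, B.~To\"en, Simplicial localization of monoidal structures, and a non-linear version of Deligne's conjecture, {\it Compos. Math.} 141 (2005), 253--261.

\bibitem[Le]{Le} T.~Leinster, Homotopy algebras for operads, arXiv:math/0002180.

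\bibitem[Lu]{Lu} J.~Lurie, {\it Higher Algebra}, 2017.

\bibitem[LV]{LV} W.~Lowen, M.~Van den Bergh, The $B_\infty$-structure on the derived endomorphism algebra of the unit in a monoidal category, arXiv:1907.06026.

\bibitem[ML]{ML} S.~Mac Lane, {\it Categories for the Working Mathematician}, 2nd ed., Springer, 1998.

\bibitem[MS]{MS} J.~McClure, J.~Smith, A solution of Deligne's Hochschild cohomology conjecture, {\it Contemp. Math.} 293 (2002), 153--193.

\bibitem[Se]{Se} G.~Segal, Categories and cohomology theories, {\it Topology} 13 (1974), 293--312.

\bibitem[Sh1]{Sh1} B.~Shoikhet, Differential graded categories and Deligne conjecture, arXiv:1303.2500. Numbering refers to the 2020 version.

\bibitem[Sh2]{Sh2} B.~Shoikhet, Graded Leinster monoids and generalized Deligne conjecture for 1-monoidal abelian categories, arXiv:1504.02552.

\bibitem[St]{St} R.~Street, Two constructions on lax functors, {\it Cahiers Topologie G\'eom. Diff\'erentielle} 13 (1972), 217--264.

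\bibitem[SW]{SW} C.~Schweigert, L.~Woike, Homotopy invariants of braided commutative algebras and the Deligne conjecture for finite tensor categories, arXiv:2204.09018.

\end{thebibliography}
}

\end{document}
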